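# A short proof of the quenched almost sure invariance principle for random Young towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su proved a quenched almost sure invariance principle for random Young towers whose return times have averaged tails $O(n^{-D})$. We give a short proof directly from the definition of the tower. One explicit event forces all trajectories to merge, and this expresses the dynamics as a function of independent random variables. A single martingale approximation and the classical Skorokhod embedding then finish the proof. No earlier result on towers is used. The error is $O(n^{1/4}\log n)$ for every $D>6$, which improves Su's rate in all cases. One subsidiary clause of Su's statement, the boundedness of the transfer function in the degenerate case, is false. We give a counterexample and prove the correct replacement.

## 1. Introduction

### 1.1. Setting

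The following is Definition 2.1 of [Su], written in terms of the return map.

Let $(\Lambda,m)$ be a probability space and let $(\Omega,\mathbb P,\sigma)=(S^{\mathbb Z},\nu^{\mathbb Z},\text{shift})$. For each $\omega\in\Omega$ we are given a countable partition $\mathcal P_\omega$ of $\Lambda$, a return time $R_\omega:\Lambda\to\{1,2,\dots\}$ constant on its elements, and a return map $f_\omega:\Lambda\to\Lambda$. The map $f_\omega$ sends each $U\in\mathcal P_\omega$ bijectively onto $\Lambda$, nonsingularly in both directions, with Jacobian $J_\omega$. As usual, $\Lambda$ is standard Borel, all data are jointly measurable, and null sets are discarded.

The *itinerary* of $x$ over $\omega$ is the element of $\mathcal P_\omega$ containing $x$, followed by the itinerary of $f_\omega x$ over $\sigma^{R_\omega(x)}\omega$. Let $s_\omega(x,y)$ be the number of initial symbols shared by the itineraries of $x$ and $y$. We assume:

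* **(H1)** Itineraries separate points.
* **(H2)** There are $C_F>0$ and $\beta\in(0,1)$ such that, for $x,y\in U\in\mathcal P_\omega$ and $\omega'=\sigma^{R_\omega(U)}\omega$,
$$|J_\omega(x)/J_\omega(y)-1|\le C_F\,\beta^{s_{\omega'}(f_\omega x,f_\omega y)}.$$
* **(H3)** The set $\{R_\omega=n\}$ depends only on $\omega_0,\dots,\omega_{n-1}$.
* **(H4)** There are $\varepsilon>0$ and a finite set $\mathcal T$ of positive integers with $\gcd\mathcal T=1$ such that $m(R_\omega=t)\ge\varepsilon$ for all $\omega$ and all $t\in\mathcal T$.
* **(H5)** $\int m(R_\omega>n)\,d\mathbb P=O(n^{-D})$.

The tower over $\omega$ is $\Delta_\omega=\{(x,l):0\le l<R_{\sigma^{-l}\omega}(x)\}$. It carries the measure $m_\omega$ that equals $m$ on each level. The map $F_\omega:\Delta_\omega\to\Delta_{\sigma\omega}$ sends $(x,l)$ to $(x,l+1)$ if $l+1<R_{\sigma^{-l}\omega}(x)$, and to $(f_{\sigma^{-l}\omega}x,0)$ otherwise. Write $F^n_\omega=F_{\sigma^{n-1}\omega}\circ\dots\circ F_\omega$, and let $F$ be the skew product on $\Delta=\bigcup_\omega\{\omega\}\times\Delta_\omega$.

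An *observable* is a bounded measurable function $\phi:\Delta\to\mathbb R$ such that
$$|\phi_\omega(x,l)-\phi_\omega(y,l)|\le K(\omega)\,\beta^{s_{\sigma^{-l}\omega}(x,y)}\quad\text{for some }K\in L^1(\mathbb P).\tag{1}$$

### 1.2. The result

**Theorem 1.** *Assume (H1)–(H5) with $D>6$. There is a unique measurable family of probabilities $\mu_\omega\ll m_\omega$ with $(F_\omega)_*\mu_\omega=\mu_{\sigma\omega}$. Let $\mu=\int\mu_\omega\,d\mathbb P$. For an observable $\phi$ with $\int\phi_\omega\,d\mu_\omega=0$ for a.e. $\omega$, put*
$$S_n=\sum_{k=1}^n\phi\circ F^k,\qquad \Sigma_n^2(\omega)=\int S_n(\omega,\cdot)^2\,d\mu_\omega .$$

1. *There is a constant $\Sigma^2\ge0$ such that $\Sigma_n^2(\omega)/n\to\Sigma^2$ for a.e. $\omega$.*
2. *For a.e. $\omega$ there is a standard Brownian motion $B$ on an extension of $(\Delta_\omega,\mu_\omega)$ such that*
$$S_n-B(\Sigma_n^2(\omega))=O(n^{1/4}\log n)\quad\text{almost surely.}$$
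3. *If $\Sigma^2=0$, then $\phi\circ F=u\circ F-u$ holds $\mu$-a.e. for a function $u$ that lies in $L^q(\mu)$ for all $q<D-1$.*

Exponential and stretched exponential tails satisfy (H5) for every $D$. In that case $u\in L^q$ for all $q<\infty$.

### 1.3. Previous results

Random Young towers were introduced by Baladi, Benedicks and Maume-Deschamps [BBM], and developed by Du [Du] and by Bahsoun, Bose and Ruziboev [BBR]. The best result I know under (H1)–(H5) is [Su, Theorem 2.6]. All references to [Su] are to the arXiv version of July 2019.

Su assumes $K\in L^p$ with $1<p\le\infty$, and $D>2+4p/(p-1)$. In particular $D>6$. He obtains part 1, and part 2 when $\Sigma^2>0$ with error $O(n^{1/4+\epsilon_0})$ for any
$$\epsilon_0>\frac{3\epsilon_1-\epsilon_1^2-2\epsilon_1^3}{4}>0,\qquad \epsilon_1=\frac{2p}{(p-1)(D-2)}.$$
For stretched exponential tails, any $\epsilon_0>0$ is allowed. He obtains part 3 with $q=\frac{(D-2-\delta)(p-1)}{(1+\delta)p}$ for small $\delta>0$. Theorem 1 contains all these assertions.

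Su also asserts that $u\in L^\infty$ for stretched exponential tails. **That clause is false**, even for deterministic towers with exponential tails (Section 6). It is the only clause of his theorem that we do not prove.

Su's proof imports from [Du] the equivariant measures, a matching theorem, and tail bounds for iterated simultaneous return times. It then proves decay and regularity estimates for the dual operators. Finally it embeds a weighted tail series of reverse martingale differences in Brownian motion, and controls the resulting clock through further decompositions.

Liu, Saussol, Vaienti and Wang [LSVW] organize the control of the clock through a secondary martingale–coboundary decomposition. They allow ergodic driving and tail exponents above $5$, but they assume quenched tail bounds and take quenched decay of correlations as a hypothesis. Hafouta [Ha] proves other limit theorems for towers with uniform exponential tails. For deterministic towers, rates better than $n^{1/4}$ are known [Ko, CDKM].

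### 1.4. What is new

The main contribution is the proof. Its new step is Lemma 3, which exhibits an event on which all trajectories started in the past merge. This lemma replaces the matching theory and also constructs the measures $\mu_\omega$. After it, we work with functions of independent variables. We need no decay of correlations, no reverse martingales and no second martingale decomposition. Beyond basic probability and ergodic theory, we quote only the Skorokhod embedding for martingales, stated in Section 4.

The proof also gives the improvements in Theorem 1: a rate independent of $D$ and $p$, the hypothesis $K\in L^1$, and the range $q<D-1$, whose threshold is sharp.

Several ideas are borrowed. Splitting a constant off a regular density to obtain a Bernoulli model comes from Korepanov's work on deterministic towers [Ko]; see also [CDKM]. Coupling from the past is due to Propp and Wilson [PW], and our merging event resembles the regeneration times of [CFF]. Section 4 uses the methods of Gordin [Go] and Strassen [St]. The averaging argument in Section 5 is Browder's [Br].

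### 1.5. Notation

Let $\Xi=(0,1]^{\mathbb Z}$ with product Lebesgue measure $\lambda$. On $\Omega\times\Xi$, let $\mathbf P=\mathbb P\times\lambda$ and let $\theta$ shift both sequences. Norms $\|\cdot\|_q$ on this space refer to $\mathbf P$. For a function $Y(\omega,\xi)$, write $Y_k=Y\circ\theta^k$ and $E_\omega Y=\int Y(\omega,\xi)\,d\lambda(\xi)$.

Call $Y$ *$n$-local* if it depends only on $\omega$ and on the $\xi_i$ with $|i|<n$. Its dependence on $\omega$ is unrestricted. Let $Y^{[n]}$ be obtained from $Y$ by integrating out the $\xi_i$ with $|i|\ge n$. This operation is a contraction of $L^q$, so
$$\|Y-Y^{[n]}\|_q\le2\|Y-Z\|_q\quad\text{for every $n$-local }Z.\tag{2}$$

## 2. A walk that samples itineraries

Put $A=(C_F+1)/(1-\beta)$ and $\kappa=\varepsilon e^{-2A}/A$. Call a positive probability density $h$ on $\Lambda$ *$\omega$-regular* if
$$|\log h(x)-\log h(y)|\le A\beta^{s_\omega(x,y)}.$$
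Such a density satisfies $e^{-A}\le h\le e^A$. The constant density $1$ is regular.

Let $U\in\mathcal P_\omega$ have return time $t$. The image of $h\,dm|_U$ under $f_\omega$ has density $L_Uh=(h/J_\omega)\circ(f_\omega|_U)^{-1}$. Set
$$c_U=\frac{\kappa\,m(U)}{m(R_\omega=t)}\ \text{ if }t\in\mathcal T,\qquad c_U=0\ \text{ otherwise.}$$

**Lemma 2.** *If $h$ is $\omega$-regular, then $L_Uh=c_U+p_Uh_U$, where $0<p_U\le e^Am(U)$ and $h_U$ is a $\sigma^t\omega$-regular density.*

*Proof.* By (H2), $\log L_Uh$ has Lipschitz constant at most $\beta A+C_F=A-1$ with respect to $\beta^{s_{\sigma^t\omega}}$. Also $\int L_Uh\,dm=\int_Uh\,dm\ge e^{-A}m(U)$. Hence
$$L_Uh\ge e^{-2A}m(U)\ge Ac_U.$$
On this range, the derivative of $\log(y-c_U)$ with respect to $\log y$ is $y/(y-c_U)\le A/(A-1)$. So $\log(L_Uh-c_U)$ has Lipschitz constant at most $A$. Normalize by $p_U=\int_Uh\,dm-c_U$. ∎

We now define a walk driven by $(\omega,\xi)$. A *state* is a pair $(k,h)$, where $k\in\mathbb Z$ is a *site* and $h$ is a $\sigma^k\omega$-regular density. Fix disjoint intervals $I_t$, $t\in\mathcal T$, of length $\kappa$, that fill $(1-|\mathcal T|\kappa,1]$. They are the same for all states.

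At the state $(k,h)$, apply Lemma 2 to all $U\in\mathcal P_{\sigma^k\omega}$, and write $R(U)$ for the return time. We have $\sum_U(c_U+p_U)=1$, and $\sum_{R(U)=t}c_U=\kappa$ for $t\in\mathcal T$. Cut each $I_t$ into intervals of lengths $c_U$ with $R(U)=t$. Cut the rest of $(0,1]$ into intervals of lengths $p_U$, placing larger return times nearer to $0$. Then:

* if $\xi_k$ lies in the interval of $c_U$, the walk records $U$ and moves to $(k+R(U),1)$;
* if $\xi_k$ lies in the interval of $p_U$, the walk records $U$ and moves to $(k+R(U),h_U)$.

The walk from $(k,h)$ has three properties.

* **(W1)** If $\xi_k\in I_t$, it moves to $(k+t,1)$, whatever $h$ is.
* **(W2)** If $n\ge\max\mathcal T$ and $\xi_k>e^Am(R_{\sigma^k\omega}>n)$, it jumps by at most $n$, whatever $h$ is.
* **(W3)** For fixed $\omega$, the recorded sequence has the law of the itinerary over $\sigma^k\omega$ of a point with distribution $h\,dm$.

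The first two follow from the arrangement of the intervals and the bound $p_U\le e^Am(U)$. For (W3), let $Z$ be a cylinder over $\sigma^{k+R(U)}\omega$. Lemma 2 gives
$$\int_{U\cap f_{\sigma^k\omega}^{-1}Z}h\,dm=c_U\,m(Z)+p_U\int_Zh_U\,dm .$$
The probabilities of recorded words obey the same recursion, because after its first step the walk reads only $\xi_i$ with $i>k$. Induction on the word length proves (W3).

By (H1) and (W3), the recorded sequence is almost surely the itinerary of a unique point, and that point has distribution $h\,dm$.

## 3. Merging all walks

Let $G$ be the set of nonnegative integer combinations of elements of $\mathcal T$. Since $\gcd\mathcal T=1$, there is $N\ge1$ such that $G$ contains every integer $\ge N$. For each $j\in G\setminus\{0\}$, choose $t(j)\in\mathcal T$ with $j-t(j)\in G$. By (H5), we can fix $H\ge N+\max\mathcal T$ with
$$\sum_{j>H}e^A\int m(R_\omega>j-N)\,d\mathbb P\le\tfrac12.\tag{3}$$

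Call $z\in\mathbb Z$ a *gate* for $(\omega,\xi)$ if

* **(G1)** $\xi_{z-j}\in I_{t(j)}$ for all $j\in G$ with $1\le j\le H$;
* **(G2)** $\xi_{z-j}>e^Am(R_{\sigma^{z-j}\omega}>j-N)$ for all $j>H$.

Condition (G2) prevents walks from jumping over $[z-H,z-N]$. Condition (G1) steers them from there to $z$.

**Lemma 3.** *(a) If $z$ is a gate, every walk started at a site $\le z-N$ passes through the state $(z,1)$.*

*(b) For each $a<D-1$, a given interval of $n$ sites contains no gate with $\mathbf P$-probability $O(n^{-a})$.*

*Proof.* (a) Let $z-j$ be the last visited site that is $\le z-N$. The next jump exceeds $j-N$, so $j\le H$ by (G2) and (W2). Also $j\in G$, since $j\ge N$. By (G1) and (W1), the walk moves to $(z-j',1)$, where $j'=j-t(j)\in G$. Repeating this step brings it to $(z,1)$.

(b) By stationarity, take the interval $[1,n]$. For $L\ge H$, call $z$ a *candidate* if it satisfies (G1), and (G2) for $H<j\le L$. These two requirements are independent. By (3), $z$ is a candidate with probability at least $\kappa^H/2$.

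By (H3), being a candidate depends only on $(\omega_i,\xi_i)$ for $z-L\le i<z$. These events are therefore independent for $z=L,2L,\dots$. By (H5), the probability that a given $z$ is a candidate but not a gate is $O(L^{1-D})$. Hence
$$\mathbf P(\text{no gate in }[1,n])\le(1-\kappa^H/2)^{\lfloor n/L\rfloor}+O(nL^{-D}).$$
Take $L=\lfloor n/\log^2n\rfloor$. ∎

**Proposition 4.** *There is a measurable map $(\omega,\xi)\mapsto\Pi(\omega,\xi)\in\Delta_\omega$ with $F_\omega\circ\Pi=\Pi\circ\theta$ almost surely, and with the following properties.*

*(a) The laws $\mu_\omega$ of $\Pi(\omega,\cdot)$ form the unique absolutely continuous equivariant family of probabilities.*

*(b) If $\phi$ is an observable and $X=\phi_\omega(\Pi)$, then $\|X-X^{[n]}\|_1=O(n^{-a})$ for each $a<D-1$.*

*Proof.* Consider a walk started at a site $\le0$. Let $-l$ be the last site $\le0$ that it visits, and let $x$ be the point whose itinerary it records from that site on. Call $(x,l)\in\Delta_\omega$ the *position* of the walk.

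Let $\Pi^{(n)}$ be the position of the walk from $(-n,1)$. By (W3), $\Pi^{(n)}=F^n_{\sigma^{-n}\omega}(y,0)$, where $y$ is the point recorded by the whole walk and has law $m$. In particular, $F_\omega\circ\Pi^{(n)}=\Pi^{(n+1)}\circ\theta$.

By Lemma 3(b), there are almost surely infinitely many negative gates. By Lemma 3(a), $\Pi^{(n)}$ is then eventually constant in $n$. Let $\Pi$ be its limit. It satisfies $F_\omega\circ\Pi=\Pi\circ\theta$, and
$$\Pi\text{ is the position of every walk through }(z,1),\text{ for every gate }z\le0.\tag{4}$$

(a) Equivariance is immediate. Each $\Pi^{(n)}$ has an absolutely continuous law, so $\mu_\omega\ll m_\omega$.

We check that also $m_\omega\ll\mu_\omega$. For a.e. $\omega$, some site $-n\le-N$ is a gate with positive $\lambda$-probability. Given $\omega$, this event is independent of $\Pi^{(n)}$, and on it $\Pi=\Pi^{(n)}$. Thus $(F^n_{\sigma^{-n}\omega})_*m\ll\mu_\omega$. Since $n\in G$, the map $F^n_{\sigma^{-n}\omega}$ sends some cylinder of level $0$ onto level $0$. So $m_\omega\ll\mu_\omega$ on level $0$, and by equivariance on every level.

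The system $(\Delta,F,\mu)$ is a factor of the Bernoulli shift $\theta$, so it is ergodic. Any other absolutely continuous equivariant family gives an $F$-invariant probability $\mu'\ll\mu$. Hence $\mu'=\mu$.

(b) Obtain $\xi'$ from $\xi$ by resampling the coordinates $|i|\ge n$ independently, and put $X'=X(\omega,\xi')$. Jensen's inequality gives $\|X-X^{[n]}\|_1\le\|X-X'\|_1$.

Let $r=\lceil\log^2n\rceil$ and $\ell=\lfloor(n-1)/r\rfloor$, with $n$ so large that $r\ge3$ and $\ell\ge N$. Apply Lemma 3(b) with an exponent between $a$ and $D-1$. Outside an event of probability $O(n^{-a})$:

* $(\omega,\xi')$ has a gate $z'\in(-3\ell,-2\ell]$;
* $(\omega,\xi)$ has a gate in each interval $(i\ell,(i+1)\ell]$ with $-1\le i<r$.

Start two walks at $(z',1)$, one driven by $\xi$ and one by $\xi'$. By Lemma 3(a) and (4), their positions are $\Pi(\omega,\xi)$ and $\Pi(\omega,\xi')$. Below site $n$ they read the same numbers, so they visit the same sites and record the same symbols there. These sites include $r$ gates in $(0,r\ell]$.

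The two positions therefore lie on the same level, and their itineraries share at least $r$ symbols. By (1) and the boundedness of $\phi$,
$$\|X-X'\|_1\le O(n^{-a})+\beta^r\|K\|_1=O(n^{-a}).\qquad∎$$

## 4. Functions of independent variables

The tower plays no role in this section. We use the following classical theorem [HH, Theorem A.1]. It is realized on an extension of the given space by the transfer theorem [Ka, Theorem 6.10].

**Skorokhod embedding.** *Let $d_1,d_2,\dots$ be martingale differences in $L^4$. On an extension of the probability space there are a standard Brownian motion $B$, variables $\tau_k\ge0$, and a filtration $(\mathcal H_k)$ to which $(d_k,\tau_k)$ is adapted, such that*
$$\sum_{k=1}^nd_k=B\Big(\sum_{k=1}^n\tau_k\Big),\qquad E(\tau_k-d_k^2\mid\mathcal H_{k-1})=0,\qquad E\tau_k^2\le C\,Ed_k^4,$$
*where $C$ is an absolute constant.*

We also use two consequences of the Borel–Cantelli lemma. First, if $Y\in L^q$, then $Y_n=O(n^{1/q})$ almost surely. Second, almost surely,
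$$|B(s)-B(t)|=O\Big(\sqrt{(1+|s-t|)\log(2+s+t)}\Big)\quad\text{uniformly in }s,t\ge0.\tag{5}$$
Indeed, for integers $0\le i<j$, the probability that $\max_{[i,j]}|B-B(i)|$ exceeds $3\sqrt{(j-i)\log j}$ is at most $2j^{-9/2}$. This is summable over all such pairs.

**Proposition 5.** *Let $X$ be bounded, with $E_\omega X=0$ and $\|X-X^{[n]}\|_1=O(n^{-a})$ for some $a>5$. Put $S_n=\sum_{k=1}^nX_k$ and $\Sigma_n^2=E_\omega S_n^2$. Then parts 1 and 2 of Theorem 1 hold with $(\Xi,\lambda)$ in place of $(\Delta_\omega,\mu_\omega)$. If $\Sigma^2=0$, then $\sup_n\|S_n\|_q<\infty$ for all $1\le q<a$.*

*Proof.* Since $X$ is bounded,
$$\|X-X^{[n]}\|_q=O(n^{-a/q})\qquad(1\le q<\infty).\tag{6}$$

**Step 1: the martingale.** Let $Q_k$ be conditional expectation given $\omega$ and $(\xi_i)_{i\le k}$. Define
$$\gamma_j(Y)=Q_0Y_j-\mathbf 1_{\{j\le0\}}Y_j,\qquad g=\sum_{j\in\mathbb Z}\gamma_j(X),\qquad d=X+g-g_{-1}.$$
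Each $\gamma_j$ is linear and has norm at most $2$ on $L^q$.

If $|j|\ge n$, then $\gamma_j(X^{[n]})=0$. Indeed, for $j\ge n$ the function $(X^{[n]})_j$ involves only $\xi_i$ with $i>0$, so $Q_0$ annihilates it. For $j\le-n$, it is fixed by $Q_0$. If $|j|<n$, then $\gamma_j(X^{[n]})$ is $2n$-local.

Let $1\le q<a$. By (6), the series for $g$ converges absolutely in $L^q$, and
$$\Big\|g-\sum_{|j|<n}\gamma_j(X^{[n]})\Big\|_q\le4n\|X-X^{[n]}\|_q+2\sum_{|j|\ge n}\|X-X^{[|j|]}\|_q=O(n^{1-a/q}).$$
Thus $g,d\in L^q$, and (2) gives
$$\|g-g^{[n]}\|_q+\|d-d^{[n]}\|_q=O(n^{1-a/q}).\tag{7}$$

Reindexing the series for $g_{-1}$ shows that $d=\sum_j(Q_0-Q_{-1})X_j$. So $Q_0d=d$ and $Q_{-1}d=0$. For a.e. $\omega$, therefore,
$$M_n:=\sum_{k=1}^nd_k=S_n+g_n-g\tag{8}$$
is a martingale on $(\Xi,\lambda)$ with increments in $L^4(\lambda)$.

**Step 2: the variance.** Let $v_n=E_\omega M_n^2=\sum_{k=1}^nE_\omega d_k^2$. By the ergodic theorem, $v_n/n\to\Sigma^2:=\|d\|_2^2$ almost surely. Squaring (8) gives
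$$|v_n-\Sigma_n^2|\le2\Gamma(\omega)+2\Gamma(\sigma^n\omega),\qquad \Gamma(\omega)=E_\omega g^2+\sum_{j\in\mathbb Z}|E_\omega(gX_j)|.$$
For $|j|\ge2$, put $k=\lfloor|j|/2\rfloor$. Given $\omega$, the functions $g^{[k]}$ and $(X^{[k]})_j$ are independent, and the second has mean zero. Hence
$$\|E_\omega(gX_j)\|_2\le\|g-g^{[k]}\|_2\|X\|_\infty+\|g\|_4\|X-X^{[k]}\|_4=O(k^{1-a/2}+k^{-a/4}).$$
This is summable in $j$, so $\Gamma\in L^2$. Consequently
$$v_n-\Sigma_n^2=O(\sqrt n)\quad\text{a.s.}\tag{9}$$
This proves part 1. If $\Sigma^2=0$, then $d=0$, and (8) gives $\|S_n\|_q\le2\|g\|_q$.

**Step 3: the sum of squares.** Let $Z\in L^2$ be $r$-local with $E_\omega Z=0$. Given $\omega$, the variables $Z_k$ in one residue class modulo $2r$ are independent and centred. Doob's inequality in each class, followed by Cauchy–Schwarz over the classes, gives
$$\Big\|\max_{j\le n}\Big|\sum_{k=1}^jZ_k\Big|\Big\|_2\le2\sqrt{2rn}\,\|Z\|_2.\tag{10}$$

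Put $V=d^2-E_\omega d^2$ and $b=3a/10-1$. Since $a>5$, we have $b>1/2$. By (2), Hölder's inequality and (7),
$$\|V-V^{[n]}\|_2\le2\|d^2-(d^{[n]})^2\|_2\le4\|d\|_5\|d-d^{[n]}\|_{10/3}=O(n^{-b}).$$
Apply (10) to each term of $V=V^{[1]}+\sum_{i\ge1}(V^{[2^i]}-V^{[2^{i-1}]})$. This yields
$$\Big\|\max_{j\le n}\Big|\sum_{k=1}^jV_k\Big|\Big\|_2=O\Big(\sqrt n\sum_{i\ge0}2^{i(1/2-b)}\Big)=O(\sqrt n).$$
For $n=2^i$, the maximum exceeds $i2^{i/2}$ with probability $O(i^{-2})$. By Borel–Cantelli,
$$\sum_{k=1}^nd_k^2-v_n=O(\sqrt n\log n)\quad\text{a.s.}\tag{11}$$

**Step 4: the embedding.** The series $\sum_{k\ge2}E_\omega d_k^4/(k\log^2k)$ has finite mean, so it converges for a.e. $\omega$. Also $g_n=O(n^{1/4})$ almost surely. By Fubini's theorem, for a.e. $\omega$ these statements and those of Steps 1–3 hold $\lambda$-almost surely. Fix such an $\omega$, and embed $M_n=B(T_n)$ with $T_n=\sum_{k=1}^n\tau_k$.

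The martingale series $\sum_{k\ge2}(\tau_k-d_k^2)/(\sqrt k\log k)$ is bounded in $L^2$, so it converges almost surely. Kronecker's lemma gives $T_n-\sum_{k=1}^nd_k^2=o(\sqrt n\log n)$. Together with (9) and (11), this gives
$$T_n-\Sigma_n^2=O(\sqrt n\log n).$$
Since $\Sigma_n^2=O(n)$, it follows from (5) and (8) that
$$S_n-B(\Sigma_n^2)=B(T_n)-B(\Sigma_n^2)+g-g_n=O(n^{1/4}\log n)\quad\text{a.s.}\qquad∎$$

## 5. Proof of Theorem 1

Proposition 4(a) supplies the measures $\mu_\omega$. The map $\Pi(\omega,\cdot)$ makes $(\Xi,\lambda)$ an extension of $(\Delta_\omega,\mu_\omega)$. With $X=\phi_\omega(\Pi)$, the function $\phi\circ F^k$ lifts to $X_k$, and $E_\omega X=0$. By Proposition 4(b), Proposition 5 applies for every $a\in(5,D-1)$. This proves parts 1 and 2. (For sums starting at $k=0$, apply Proposition 5 to $X_{-1}$.)

Suppose $\Sigma^2=0$. Then $(S_n)$ is bounded in $L^q(\mu)$ for every $q<D-1$, and so is $u_n=-\frac1n\sum_{k=1}^nS_k$. Telescoping gives
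$$u_n\circ F-u_n=\phi\circ F-\tfrac1nS_n\circ F.$$
Let $u$ be a weak limit in $L^2(\mu)$ of a subsequence of $(u_n)$. Then $u\circ F-u=\phi\circ F$. For $q\ge2$, closed balls of $L^q$ are closed and convex in $L^2$, hence weakly closed. So $u\in L^q$ for all $q<D-1$. The choice of $u$ does not involve $D$, which also gives the assertion for stretched exponential tails. ∎

## 6. The transfer function need not be bounded

Let $S$ be a single point. Let $\Lambda=\{1,2,\dots\}^{\{0,1,\dots\}}$, with the product measure $m$ of a distribution $w$. We take either $w(r)=2^{-r}$, or $w(r)$ proportional to $r^{-D-1}$ with $D>6$. Partition $\Lambda$ by $x_0$, let $R(x)=x_0$, and let $f$ be the shift.

The Jacobian is constant on partition elements, and (H1)–(H5) hold with $\mathcal T=\{1\}$. The measure $\mu$ is the normalized tower measure. Put
$$\chi(x,l)=\min\{l,R(x)-l\},\qquad\phi=\chi\circ F-\chi.$$
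Then $|\phi|\le1$, and $\phi$ depends only on $(x_0,l)$. So (1) holds with $K=2$. Since $\chi\in L^2(\mu)$, the observable $\phi$ has mean zero and $\Sigma^2=0$.

On the set $\{l<n,\ R(x)\ge4n\}$ we have $S_n=n$. This set has measure $n\,m(R\ge4n)/\int R\,dm$. On the other hand, any solution of $\phi\circ F=u\circ F-u$ satisfies $\|S_n\|_{L^q(\mu)}\le2\|u\|_{L^q(\mu)}$ for $1\le q\le\infty$.

* For $w(r)=2^{-r}$, the tails are exponential and $\|S_n\|_\infty\ge n$. So no solution $u$ is bounded. This refutes the $L^\infty$ clause of [Su, Theorem 2.6(3)], and shows that "$u\in L^q$ for all $q<\infty$" is the best possible conclusion in the $L^q$ scale.
* For $w(r)$ proportional to $r^{-D-1}$, we have $\|S_n\|_{L^q(\mu)}^q\ge c\,n^{q+1-D}$ with $c>0$. So no solution lies in $L^q$ for any $q>D-1$, and the threshold in Theorem 1(3) is sharp.

The argument for the $L^\infty$ clause in [Su, Lemma 5.1] lets the polynomial tail exponent tend to infinity in a bound whose constant depends on that exponent.
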